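\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\newcommand\ph{\varphi}

\begin{document}

\title{The longest period defined by $n$ restrictions on $k$ letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A primitive word $u$ gives rise to a monomial algebra $A_u$, in which a word is zero exactly when it does not occur in $u^\infty=\dots uuu\dots$. These algebras are basic objects in the theory of monomial PI-algebras and in Burnside-type problems, see~\cite{BBL}. We study how long $u$ can be if $A_u$ has $k$ nonzero generators and is presented by $n$ monomial relations. Equivalently, $u$ contains $k$ distinct letters and $u^\infty$ is singled out by $n$ forbidden subwords.

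Chelnokov~\cite{Ch} showed that the answer grows exponentially in $n$. For $k=2$, Lavrov~\cite{L1} and Bogdanov and Chelnokov~\cite{BC} proved that it is the Fibonacci number $F(n)$. Lavrov~\cite{L1,L2} also extended the upper bound $F(n)$ to arbitrary alphabets. For $k\ge3$ that bound is not attained.

We find the exact answer for all $k$ and $n$ (Theorem~\ref{main}). One needs $n\ge k(k-1)$, and for $n=k(k-1)+m$ the greatest length of $u$ is
\[
 \max_{0\le j\le\min(m,\,k/2-1)}\Bigl[\bigl(2^j(k+1-2j)-2\bigr)F(m-j+1)+F(m-j)\Bigr].
\]
For $k\le6$ this equals $(k-1)F(m+1)+F(m)$, the length of a Fibonacci word with one letter stretched into a block. From seven letters on, other words can be longer. The upper bound does not require $u^\infty$ to be the only word avoiding the forbidden subwords: it is enough that no word of smaller period avoids them.

As an application we consider nonperiodic uniformly recurrent words $W$. Let $O_W(n)$ be the number of minimal forbidden words of $W$ of length at most $n$. Melnikov and Mitrofanov~\cite{MM} (see also~\cite{KMM}) proved that $\limsup O_W(n)/\log_3n\ge1$ for two letters, and observed that the base cannot be taken smaller than $\ph=(1+\sqrt5)/2$. We prove the inequality with the optimal base $\ph$, over any finite alphabet (Theorem~\ref{cogrowth}).

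The approach comes from~\cite{Ch,BC}. In particular, we take from~\cite{BC} the ordering of forks by frequency and the idea of compensating each exceptional fork by a fine and a surcharge. The new ingredients are the treatment of forks with many extensions, the count of letters used up by uncompensated exceptional forks, and a potential function that replaces the rearrangement of sequences in~\cite{BC}. All results that we use are proved below.

\section{Preliminaries}

Words are taken over a finite alphabet $X$ with $|X|\ge2$. A \emph{subword} is a block of consecutive letters, $|v|$ is the length of $v$, and $\Lambda$ is the empty word. A nonempty word is \emph{primitive} if it is not a power of a shorter word. Two-sided infinite words that differ by a shift are identified. Whenever we write $W=u^\infty$, the word $u$ is primitive, and we call $|u|$ the \emph{period} of $W$.

\begin{df}[\cite{Ch,BC}]
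A \emph{system of restrictions} is a finite set $V$ of finite words. A word \emph{satisfies} $V$ if none of its subwords lies in $V$. The system \emph{defines} a two-sided infinite word $W$ if $W$ satisfies it and no other two-sided infinite word does.

A \emph{canonical restriction} of an infinite word $W$ is a finite word that does not occur in $W$, although all its proper subwords do. The set of canonical restrictions is denoted by $C(W)$.
\end{df}

No element of $C(W)$ contains another, and a finite word occurs in $W$ if and only if it contains no element of $C(W)$. If $W$ is periodic, then $C(W)$ is finite and defines $W$.

Let $F(0)=F(1)=1$ and $F(t+1)=F(t)+F(t-1)$. For integers $k\ge2$, $m\ge0$ and $0\le j\le m$ put
\[
 T_j(k,m)=\bigl(2^j(k+1-2j)-2\bigr)F(m-j+1)+F(m-j),\qquad
 T(k,m)=\max_{0\le j\le\min(m,\,k/2-1)}T_j(k,m).
\]
Clearly $T(k,m)$ is nondecreasing in $m$. Our main result is as follows.

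\begin{thm}\label{main}
Let $|X|=k\ge2$, let $W=u^\infty$ contain all $k$ letters, and let $V$ be a system of $n$ restrictions. Suppose that $V$ defines $W$, or just that $W$ has the least period among the periodic words satisfying $V$. Then $n\ge k(k-1)$ and
\[
 |u|\le T\bigl(k,\,n-k(k-1)\bigr).
\]
For every $k\ge2$ and $n\ge k(k-1)$, equality holds for some word that contains all $k$ letters and is defined by $n$ restrictions.
\end{thm}

\begin{rem}
We have $T_1-T_0=(k-4)F(m)-(k-2)F(m-1)$, and $T_1-T_2=7F(m-2)-F(m-1)$ for $k=6$. Hence $T=T_0$ for $k\le6$; in particular, $T(2,n-2)=F(n)$. On the other hand, $T_1(7,2)=21>20=T_0(7,2)$. For $m\ge k/2$, the value $T(k,m)$ is within absolute constant factors of $\ph^m(2/\ph)^{k/2}$.
\end{rem}

The next lemma lets us replace $V$ by $C(W)$. For systems that define $W$ it is~\cite[Lemma~1]{Ch}.

\begin{lm}\label{shortest}
Let $W=u^\infty$, $|u|\ge2$, have the least period among the periodic words satisfying $V$. Then $|C(W)|\le|V|$.
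\end{lm}

\begin{proof}
For each $f\in C(W)$ we construct a word $W_f$ of period less than $|u|$ in which every subword either occurs in $W$ or contains $f$. If $f$ is a letter, take $f^\infty$.

Otherwise $f=xvy$ with $x,y\in X$. Number the positions of $W$ so that $vy$ starts at $0$. Some occurrence of $v$ preceded by $x$ starts at a position $p$ with $0\le p<|u|$, and $p\ne0$ because $f$ does not occur in $W$. Let $s$ be the word in positions $0,\dots,p-1$. Then $s$ ends with $x$, and $sv$ occurs in $W$ and begins with $vy$. Thus $sv$ is a prefix of $sss\dots$. In $W_f=\dots sss\dots$ the word $sv$ starts at every position $ap$, $a\in\mathbb Z$, and $f$ starts at every position $ap-1$. A subword starting in $[ap,(a+1)p)$ either lies inside the copy of $sv$ at $ap$, or covers the copy of $f$ at $(a+1)p-1$. So $W_f$ is as required.

By minimality of the period, $W_f$ contains a word of $V$. This word does not occur in $W$, so it contains $f$. It contains no other element of $C(W)$, since $W_f$ does not. Hence different $f$ give different words of $V$.
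\end{proof}

\begin{df}
For a subword $v$ of $W$, its \emph{left} and \emph{right extensions} are the subwords of $W$ of the form $xv$ and $vx$, $x\in X$. Their numbers are denoted by $\lambda(v)$ and $\rho(v)$. The word $v$ is \emph{left special} if $\lambda(v)\ge2$, \emph{right special} if $\rho(v)\ge2$, and a \emph{fork} if it is both. For periodic $W$ put
\[
 \mu(W)=\sum_{v\ne\Lambda}(\lambda(v)-1)(\rho(v)-1).
\]
\end{df}

Only forks contribute to this sum, and they are shorter than the period. The following is a standard count of second differences of subword complexity; compare~\cite{Ca}, \cite[Lemma~5]{Ch} and~\cite{L2}.

\begin{lm}\label{count}
If a periodic word $W$ contains all $k$ letters of $X$, then $|C(W)|=k(k-1)+\mu(W)$.
\end{lm}

\begin{proof}
Let $p(t)$ be the number of subwords of length $t$. If $xv$ and $vy$ are extensions of $v$, then $xvy$ is either a subword or a canonical restriction. So the number of canonical restrictions of length $t+2$ is
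\[
 \sum_{|v|=t}\lambda(v)\rho(v)-p(t+2)=\sum_{|v|=t}(\lambda(v)-1)(\rho(v)-1)-\bigl(p(t+2)-2p(t+1)+p(t)\bigr).
\]
Sum over $t\ge0$. The empty word contributes $(k-1)^2$. Since $p$ is eventually constant, the subtracted second differences contribute $p(1)-p(0)=k-1$.
\end{proof}

By these two lemmas, the inequalities in Theorem~\ref{main} follow from the next statement, which is proved in Section~\ref{est}.

\begin{thm}\label{main'}
If $W=u^\infty$ contains exactly $k\ge2$ letters and $\mu(W)=m$, then $|u|\le T(k,m)$.
\end{thm}

We close this section with the words that give equality.

\begin{ex}
Fix $0\le j\le\min(m,k/2-1)$ and put $t=m-j$. Start with $(ab)^\infty$, which has $\mu=0$, and apply the following substitutions.

First apply $\sigma\colon a\mapsto ab,\ b\mapsto a$ exactly $t$ times. In $\sigma(W)$ each $b$ stands between two letters $a$. So a nonempty fork begins and ends with $a$, and has the form $\sigma(v)a$. Occurrences of $\sigma(v)a$ correspond to occurrences of $v$ in $W$, and the adjacent letters on either side determine each other. Hence the nonempty forks of $\sigma(W)$ correspond to all the forks of $W$, including $\Lambda$, and each application increases $\mu$ by one. The resulting period contains $F(t+1)$ letters $a$ and $F(t)$ letters $b$.

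Next apply $a\mapsto paaq$ exactly $j$ times, with new letters $p,q$ each time and all other letters fixed. After such a substitution $a$ is a fork with $\lambda=\rho=2$. Every other fork consists of whole images of letters, so these forks are the images of the old ones and have the same $\lambda$ and $\rho$. Again $\mu$ increases by one.

Finally apply $a\mapsto ac$ exactly $k-2j-2$ times, with a new letter $c$ each time. Now all forks consist of whole images, and $\mu$ does not change.

The resulting word has $k$ letters and $\mu=m$, so it is defined by $k(k-1)+m$ restrictions. The last two stages turn $a$ into a word of length $2^j(k+1-2j)-2$, so the image of $ab$ has length $T_j(k,m)$. This image is primitive, because two of its letters occur $F(t)$ and $F(t+1)$ times, and these numbers are coprime.
\end{ex}

\section{Combinatorics}

In this section and the next, $W=u^\infty$ is a fixed word with $k\ge2$ letters and $\mu(W)=m$.

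The \emph{frequency} $z(v)$ of a subword $v$ is the number of positions modulo $|u|$ at which it starts. It is the sum of the frequencies of the right extensions of $v$, and also of the left ones. Subwords of length at least $|u|$ have frequency $1$.

Let $v\ne\Lambda$ and $z(v)\ge2$. Extend $v$ in both directions for as long as all its occurrences agree. The result is a fork $r(v)$ of the same frequency, and every occurrence of $v$ extends to an occurrence of $r(v)$. If $z(v)=1$, put $r(v)=W$.

\begin{prop}\label{closure}
Let $v\ne\Lambda$ and $z(v)\ge2$.

(a) If $v$ occurs in a fork $w$ and $z(v)=z(w)$, then $r(v)=w$.

(b) The word $v$ occurs in $r(v)$ exactly once. If $v$ is right special, it is a suffix of $r(v)$.
\end{prop}

\begin{proof}
(a) Fix any occurrence of $v$ in $w$. Since the frequencies are equal, every occurrence of $v$ in $W$ extends to $w$ in this way. As $w$ is a fork, the occurrences agree no further.

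(b) Suppose $v$ occurs in $r(v)$ at two places at distance $d>0$. By the proof of (a), each occurrence of $r(v)$ in $W$ is followed by another one $d$ positions later. Since $d<|r(v)|<|u|$, the word $W$ is invariant under a shift by $d<|u|$, which is impossible. The last assertion is immediate from the construction.
\end{proof}

List the nonempty forks as $v_1,\dots,v_N$ in nondecreasing order of their frequencies $z_i=z(v_i)$. Put $v_0=W$ and $z_0=1$. A nonempty subword $v$ has \emph{index} $i$ if $r(v)=v_i$; then $z(v)=z_i$. For $i\ge1$, each extension of $v_i$ has frequency less than $z_i$, hence at most $z_{i-1}$.

\begin{df}
An index $i\ge2$ is \emph{exceptional} if $\lambda(v_i)=\rho(v_i)=2$ and $z_i>z_{i-1}+z_{i-2}$.
\end{df}

If $i$ is exceptional, all four extensions of $v_i$ have frequency greater than $z_{i-2}$, so they all have index $i-1$. Therefore
\begin{equation}\label{double}
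 z_i=2z_{i-1},\qquad z_{i-2}<z_{i-1},
\end{equation}
and every subword of frequency $z_{i-1}$ has index $i-1$. Moreover,
\begin{equation}\label{geom}
 z_{i'-1}\ge2z_{i-1}\quad\text{for exceptional indices } i<i'.
\end{equation}

For exceptional $i$, let $\kappa(i)$ be the least $h>i$ such that $\lambda(v_h)\ge3$ or $v_h$ has a right extension of frequency at most $z_{i-2}$, if there is such an $h$. The index $\kappa(i)$ is never exceptional. The next proposition adapts the construction of the surcharge in~\cite[Section~3]{BC}.

\begin{prop}\label{key}
Let $i$ be exceptional and $s\ge i$. Suppose that a right extension $v_sa$ is left special and $z(v_sa)\le z_{i-1}$. Then $\kappa(i)$ exists and $i<\kappa(i)\le s$. If $\lambda(v_s)=2$, then $\kappa(i)<s$.

In particular, no right extension of $v_i$ is left special.
\end{prop}

\begin{proof}
If $\lambda(v_s)\ge3$, then $s\ne i$ and the claim is clear. Otherwise let $xv_s$ and $yv_s$ be the two left extensions. Both $xv_sa$ and $yv_sa$ occur in $W$, so both have frequency less than $z_{i-1}$. Also $z(xv_s)+z(yv_s)=z_s\ge2z_{i-1}$.

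If both $xv_s$ and $yv_s$ had frequency $z_{i-1}$, both would be right special and of index $i-1$. They would then be different suffixes of $v_{i-1}$ of the same length. So we may assume $z(xv_s)>z_{i-1}$. Then $xv_s$ is right special, and it is a suffix of $v_h=r(xv_s)$. From $z_{i-1}<z_h<z_s$ we get $i\le h<s$. Further, $z(v_ha)=z(xv_sa)\le z_{i-2}$. This excludes $h=i$ and gives $\kappa(i)\le h$.
\end{proof}

\begin{df}
An exceptional index $i$ is \emph{left free} if the first letter of $v_{i-1}$ has index $i-1$, and \emph{right free} if the last letter does.

Let $i$ be exceptional but not left free. Its \emph{fine} is the shortest prefix of $v_{i-1}$ of frequency $z_{i-1}$.
\end{df}

Write the fine of $i$ as $pa$, $a\in X$. The word $p$ is nonempty, and $z(p)>z(pa)$. Both $p$ and $pa$ are left special, being prefixes of a fork. So $p$ is a fork $v_s$ with $s\ge i$, and Proposition~\ref{key} applies to the fine $v_sa$.

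Free indices need not be compensated in this way. Instead they use up letters of small frequency.

\begin{prop}\label{letters}
Suppose that among the indices not exceeding $h$ at least $j$ are left free and at least $j$ are right free. Then there are $2j$ distinct letters of total frequency at most $2(1-2^{-j})z_h$, each having index $i-1$ for some exceptional $i\le h$.
\end{prop}

\begin{proof}
Take the first letters of $v_{i-1}$ for $j$ left free indices $i\le h$, and the last letters for $j$ right free ones. Letters of different indices are different. Two letters taken from the same $v_{i-1}$ are different by Proposition~\ref{closure}(b), since $|v_{i-1}|>|v_i|\ge1$. By \eqref{double} and \eqref{geom}, each of the two families has total frequency at most $z_h(2^{-1}+\dots+2^{-j})$.
\end{proof}

For an exact bound we need one more rare letter. It plays the part of $b$ in the Example.

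\begin{prop}\label{extra}
Let $N\ge1$, and suppose that every nonempty fork $v$ has $\lambda(v)=2$ or $\rho(v)=2$. Then some letter has an index $g<N$ such that $g+1$ is not exceptional.
\end{prop}

\begin{proof}
Assume the contrary. Call an index $h\ge1$ \emph{separating} if
\begin{itemize}
\item the first letter of $v_h$ has index $h$, and all letters of $v_h$ have index at least $h$;
\item every occurrence in $W$ of a letter of index at least $h$ lies inside an occurrence of $v_h$.
\end{itemize}
The index $N$ is separating. Indeed, all letters of $v_N$ have frequency $z_N$, hence index $N$ by Proposition~\ref{closure}(a). We obtain a contradiction by finding a separating index below any given one.

Let $h$ be separating and $v=v_h$. Call a letter \emph{low} if its index is less than $h$. The first letter of $v$ occurs in $v$ only once. So the occurrences of $v$ do not overlap, and $W$ is a concatenation of copies of $v$ and low letters. Low letters exist, since otherwise $v$ would not be a fork. A maximal block of consecutive copies of $v$ will be called a \emph{run}. Let $g$ be the largest index of a low letter. By assumption $i=g+1$ is exceptional; thus $1\le g<i\le h$. We show that $g$ is separating.

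\emph{Step 1: $v_i=v^s$ for some $s\ge1$.} Since $z_i>z_g$, the word $v_i$ has no low letters, and each of its occurrences lies in a run. If $v_i$ is a subword of $v$, then $v_i=v$, because $v_i$ is a fork and $z_i\le z_h$. Otherwise $v_i$ contains the first letter of $v$, which fixes its position relative to the copies of $v$. Being a fork, it must begin and end at boundaries of copies.

\emph{Step 2: every run has at least $s$ copies.} Let $s\ge2$. Suppose that $\lambda(v)=2$; the case $\rho(v)=2$ is symmetric. One of the two letters that can precede $v$ is the last letter of $v$. So all runs are preceded by the same low letter $p$. The word $pv^s$ is an extension of $v_i$, whence $z(pv^s)=z_g\ge z(p)$. Thus every $p$ is followed by $v^s$.

\emph{Step 3: the first letter of $v_g$ is low.} The word $v_g$ contains a low letter, namely any letter of index $g$. Suppose that the part of $v_g$ before its first low letter is nonempty. This part ends a run, and $v_g$ is left special, so the part equals $v^b$ with $b\ge1$. At least one of the letters preceding $v_g$ in $W$ differs from the last letter of $v$, and is therefore low. So some run has exactly $b$ copies, and $b\ge s$. Then a right extension of $v_i$ is a prefix of $v_g$ and is left special, contrary to Proposition~\ref{key}.

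All letters of $v_g$ have frequency at least $z_g>z_{g-1}$, hence index at least $g$. By Step~3, the first one has index exactly $g$. A letter of index at least $g$ either has index $g$ or lies in a copy of $v$. In the first case it extends to $v_g$. In the second it lies in an occurrence of $v_i$ by Step~2, and hence in an occurrence of $v_g$, since all extensions of $v_i$ have index $g$. So $g$ is separating.
\end{proof}

\section{Estimates}\label{est}

We first refine $(z_i)$ to a sequence obeying two-term recurrent inequalities, and bound all sequences of that kind. Then we add up the frequencies of the letters.

\subsection{Admissible sequences}

The following notion extends the systems of~\cite[Section~4]{BC} by allowing uncompensated doublings.

\begin{df}
Let $M\ge1$ and $B\subseteq I\subseteq\{2,\dots,M\}$. Let $\pi,\psi\colon B\to\{2,\dots,M\}\setminus I$ be maps with disjoint images such that $\psi$ is injective and $i<\pi(i)<\psi(i)$ for all $i\in B$. For $2\le t\le M$ put
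\[
 \theta(t)=\begin{cases}
 t-1,& t\in I,\\
 \psi^{-1}(t)-1,& t\in\psi(B),\\
 \min\pi^{-1}(t)-2,& t\in\pi(B),\\
 t-2&\text{otherwise.}
 \end{cases}
\]
A sequence $1=y_0\le y_1\le\dots\le y_M$ is \emph{admissible of rank $j$} if $y_1\le2$ and $y_t\le y_{t-1}+y_{\theta(t)}$ for $2\le t\le M$, for some such data with $|I\setminus B|=j$. It is \emph{tight} if $y_1=2$ and $y_t=y_{t-1}+y_{\theta(t)}$ for all these $t$. The elements of $\pi(B)$ are called \emph{surcharges}.
\end{df}

\begin{prop}\label{refine}
Let $N\ge1$, and let $j$ be the number of left free indices. There are an admissible sequence $y_0,\dots,y_M$ of rank $j$ and numbers $0=t_0<t_1<\dots<t_N=M$ such that:

(a) $y_{t_h}=z_h$ for all $h$;

(b) $I=\{t_i: i\text{ is exceptional}\}$, and $t_i=t_{i-1}+1$ for exceptional $i$;

(c) $M\le m$, and $M\le m-1$ if some nonempty fork has $\lambda\ge3$ and $\rho\ge3$.
\end{prop}

\begin{proof}
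\emph{Marking.} Let $E$ be the set of exceptional indices that are not left free. For each $i\in E$, mark its fine and label it by $i$. These fines are distinct, because their frequencies are.

Next, for each $h\in\kappa(E)$ with $\lambda(v_h)=2$, mark one least frequent right extension of $v_h$, and label it by one $i\in E$ with $\kappa(i)=h$. Its frequency is at most $z_{i'-2}$ for every $i'\in E$ with $\kappa(i')=h$. By Proposition~\ref{key} with $s=h$, this extension is not left special, so it is not a fine. By the same proposition, the fine of $i$ is not a right extension of $v_h$.

Thus the marked right extensions of any fork $v_h$ carry distinct exceptional labels $i<h$, and the one labelled $i$ has frequency at most $z_{i-1}\le z_{h-2}$. If $i$ is the largest of these labels, then by \eqref{geom} their total frequency is less than $2z_{i-1}=z_i\le z_h$. So every $v_h$ has an unmarked right extension.

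\emph{The sequence.} We pass from $z_{h-1}$ to $z_h$ by a block of steps, numbered $t_{h-1}+1,\dots,t_h$. Each step has a \emph{capacity}. If $\lambda(v_h)\ge3$, the block opens with an \emph{idle} step of capacity $0$. Discard one most frequent unmarked right extension of $v_h$. Each remaining right extension gives a step whose capacity is its frequency, and these steps are taken in nondecreasing order of capacity.

The discarded extension has frequency at most $z_{h-1}$, so the capacities add up to at least $z_h-z_{h-1}$. We can therefore choose nonnegative increments $y_t-y_{t-1}$, not exceeding the capacities, so that (a) holds.

The block of a fork has $\rho-1$ steps if $\lambda=2$, and $\rho$ steps otherwise. This number is at most $(\lambda-1)(\rho-1)$, and is strictly smaller if $\lambda,\rho\ge3$. This gives (c). An exceptional fork has a block of one step, and we define $I$ by (b).

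\emph{Admissibility.} Put $B=\{t_i:i\in E\}$. For $i\in E$, let $\psi(t_i)$ be the step of the fine of $i$. Let $\pi(t_i)$ be the idle step in the block of $v_{\kappa(i)}$ if there is one, and the step of its marked least frequent extension otherwise. The images of $\pi$ and $\psi$ are disjoint. They avoid $I$, since an exceptional $v_h$ has no idle step and no extension of frequency at most $z_{h-2}$. Proposition~\ref{key} gives $t_i<\pi(t_i)<\psi(t_i)$; here we use that an idle step comes first in its block.

The first step has capacity at most $z_0=1$. It remains to check that each step $t\ge2$ has capacity at most $y_{\theta(t)}$. For $t\in I\cup\psi(B)\cup\pi(B)$ this follows from the relations $y_{t_i-1}=z_{i-1}$ and $y_{t_i-2}\ge z_{i-2}$, valid for exceptional $i$.

Let $t$ be any other step, in the block of $v_h$. If it is not first in the block, its capacity is at most $z_{h-1}\le y_{t-2}$. If it is first, then $h\ge2$, and we claim that its capacity is at most $z_{h-2}\le y_{t-2}$. Otherwise $\lambda(v_h)=2$, no right extension is marked, and all right extensions have frequency $z_{h-1}>z_{h-2}$. Then $\rho(v_h)z_{h-1}=z_h\le\lambda(v_h)z_{h-1}$. So $\rho(v_h)=2$ and $h$ is exceptional, contrary to $t\notin I$.
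\end{proof}

\subsection{The contribution of a single surcharge}

In this subsection $(y_t)$ is tight. Then $y_{t-1}\le y_t\le2y_{t-1}$ for all $t\ge1$. Introduce the potential $P_t=\ph y_t+y_{t-1}$. Since $\ph^2=\ph+1$, for $t\ge2$ we have
\[
 \beta_t:=\frac{P_t}{\ph P_{t-1}}=\frac{\ph y_{t-1}+y_{\theta(t)}}{\ph y_{t-1}+y_{t-2}}.
\]
Also $P_1=2\ph+1=\ph^3$ and $P_M\ge(\ph+\frac12)y_M=\ph^3y_M/2$. Hence
\begin{equation}\label{prod}
 y_M\le2\ph^{M-1}\prod_{t=2}^M\beta_t .
\end{equation}
Outside $I\cup\psi(B)\cup\pi(B)$ we have $\beta_t=1$. Put $G(\varepsilon)=(2\ph+\varepsilon)/(2\ph+1)$. From $y_{t-1}\le2y_{t-2}$ we get
\begin{equation}\label{factors}
 \beta_t\le2/\ph\quad\text{for }t\in I,\qquad\qquad
 \beta_t\le G(\varepsilon)\quad\text{if }y_{\theta(t)}\le\varepsilon y_{t-2},\ \varepsilon\le1 .
\end{equation}

\begin{lm}\label{fibre}
For every surcharge $h$, the product $Q=\beta_h\prod_{i\in\pi^{-1}(h)}\beta_i\beta_{\psi(i)}$ is less than $0.94$.
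\end{lm}

\begin{proof}
Put $c_s=(2/\ph)G(2^{-s})$. Then $c_1<1.091$, $c_2<1.018$, and $c_s<1$ for $s\ge3$. Let $\pi^{-1}(h)=\{i_1<\dots<i_q\}$, $i=i_1$, and $\tau=y_{i-2}/y_{i-1}\in[\frac12,1]$. Then $\beta_i=\ph^2/(\ph+\tau)$.

\emph{Case 1: $h\ge i+2$.} Here $y_{h-2}\ge y_i=2y_{i-1}$, so $\beta_h\le G(\tau/2)$. The function $G(\tau/2)/(\ph+\tau)$ is decreasing, and therefore $\beta_i\beta_h\le(2/\ph)G(1/4)$. For each $s$ we have $\psi(i_s)-2\ge i_q$ and $y_{i_q}\ge2^{q-s+1}y_{i_s-1}$. So $\beta_{\psi(i_s)}\le G(2^{-(q-s+1)})$. Altogether
\[
 Q\le G(1/4)\,c_1\cdots c_q<0.823\cdot1.091\cdot1.018<0.94 .
\]

\emph{Case 2: $h=i+1$.} Now $q=1$ and $\beta_h=G(\tau)$. The function $G(\tau)/(\ph+\tau)$ is decreasing, so $\beta_i\beta_h\le c_1$. Note that $y_h=(2+\tau)y_{i-1}$. If $\psi(i)=i+2$, then
\[
 \beta_{\psi(i)}=\frac{(2+\tau)\ph+1}{(2+\tau)\ph+2}\le\frac{3\ph+1}{3\ph+2}<0.86 .
\]
If $\psi(i)\ge i+3$, then $\beta_{\psi(i)}\le G(2/5)<0.86$. In both cases $Q<1.091\cdot0.86<0.94$.
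\end{proof}

\subsection{The general estimate}

\begin{thm}\label{seq}
An admissible sequence $y_0,\dots,y_M$ of rank $j$ satisfies
\[
 y_M\le2^jF(M-j+1),\qquad y_M+y_{M-1}\le2^jF(M-j+2).
\]
\end{thm}

\begin{proof}
Appending the term $y_M+y_{M-1}$ preserves admissibility and rank, so it suffices to prove the first inequality. By induction on $t$, the sequence is majorized by the tight sequence with the same data. We may thus assume that it is tight.

Let $B=\varnothing$. Cut $\{1,\dots,M\}$ into $j+1$ intervals starting at the elements of $I\cup\{1\}$. Each interval consists of a doubling followed by Fibonacci steps, so an interval of length $a$ multiplies the current term by $F(a+1)$. For $a,b\ge1$ we have
\[
 F(a+1)F(b+1)\le2F(a+b).
\]
Indeed, this is clear for $b=1,2$, and both sides obey the Fibonacci recurrence in $b$. Applying this inequality $j$ times gives $y_M\le2^jF(M-j+1)$.

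Let $B\ne\varnothing$. Then $M-j\ge4$. By \eqref{prod}, \eqref{factors} and Lemma~\ref{fibre},
\[
 y_M\le2\ph^{M-1}(2/\ph)^j\cdot0.94=2^j\cdot1.88\,\ph^{M-j-1}.
\]
Finally, $1.88\,\ph^{t-1}\le F(t+1)$ holds for $t=3,4$, and hence for all $t\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main'}]
We bound $|u|=\sum_{a}z(a)$, the sum being over the letters of $W$. If $N=0$, then $|u|=k\le T_0(k,m)$. Let $N\ge1$. Reversing $W$ interchanges left free and right free indices. So we may assume that there are $j$ left free indices and at least $j$ right free ones. Proposition~\ref{letters} gives $2j\le k$. Take the sequence $(y_t)$ of Proposition~\ref{refine}; then $j<M\le m$. Put $t=m-j\ge1$ and $x=k+1-2j$, so that
\[
 T_j=(2^jx-2)F(t+1)+F(t),\qquad T_{j-1}=\bigl(2^{j-1}(x+2)-2\bigr)F(t+2)+F(t+1)\quad(j\ge1).
\]
If $j\ge1$, then $T_{j-1}\le T(k,m)$.

\emph{Case 1: some nonempty fork has $\lambda,\rho\ge3$.} Then $M\le m-1$, so $z_N\le2^jF(t)$. Every letter has frequency at most $z_N$, and Proposition~\ref{letters} gives
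\[
 |u|\le\bigl(k-2j+2(1-2^{-j})\bigr)z_N\le\bigl(2^j(x+1)-2\bigr)F(t).
\]
For $j=0$ this is $kF(m)\le T_0$. For $j\ge1$ it is at most $\bigl(2^j(x+2)-4\bigr)F(t)\le T_{j-1}$, because $2F(t)\le F(t+2)$.

\emph{Case 2: there is no such fork.} Let $h\ge1$ be the largest nonexceptional index, and put $e=N-h$. If an exceptional index $i$ is not left free, then the nonexceptional index $\kappa(i)>i$ exists. So $h+1,\dots,N$ are left free, and by symmetry they are right free as well. Put $j'=j-e$.

By Proposition~\ref{refine}(b), the last $e$ steps of $(y_t)$ lie in $I$, and hence in $I\setminus B$. Removing them leaves an admissible sequence of rank $j'$ with $y_{M-e}=z_h$ and $y_{M-e-1}\ge z_{h-1}$. As $M-e-j'\le t$, Theorem~\ref{seq} gives
\begin{equation}\label{two}
 z_h\le2^{j'}F(t+1),\qquad z_h+z_{h-1}\le2^{j'}F(t+2).
\end{equation}

Consider three disjoint groups of letters. The first and last letters of $v_h,\dots,v_{N-1}$ are $2e$ letters of total frequency $2(2^e-1)z_h$. Proposition~\ref{letters}, applied to the indices up to $h-1$, gives $2j'$ letters of total frequency at most $2(1-2^{-j'})z_{h-1}$. Proposition~\ref{extra} gives one further letter; its index $g$ satisfies $g+1\le h$, so its frequency is at most $z_{h-1}$.

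None of these $2j+1$ letters has index $N$, whereas the letters of $v_N$ do. Hence $k\ge2j+2$, that is, $x\ge3$, and $T_j\le T(k,m)$. The other $x-2$ letters have frequency at most $z_N=2^ez_h$ each. Thus
\[
 |u|\le\alpha z_h+\gamma z_{h-1},\qquad\text{where}\quad\alpha=2^ex-2,\quad\gamma=3-2^{1-j'}.
\]
If $\alpha\ge\gamma$, write the right-hand side as $(\alpha-\gamma)z_h+\gamma(z_h+z_{h-1})$. By \eqref{two},
\[
 |u|\le2^{j'}\bigl(\alpha F(t+1)+\gamma F(t)\bigr)=T_j-(2^{j'}-1)\bigl(2F(t+1)-3F(t)\bigr)\le T_j,
\]
since $2F(t+1)\ge3F(t)$ for $t\ge1$. If $\alpha<\gamma$, then $x\ge3$ forces $e=0$ and $j=j'\ge1$. Using $z_{h-1}\le z_h$ and \eqref{two}, we get
\[
 |u|\le\frac{\alpha+\gamma}2(z_h+z_{h-1})\le\bigl(2^{j-1}(x+1)-1\bigr)F(t+2)\le T_{j-1}.\qedhere
\]
\end{proof}

Together with the Example, this proves Theorem~\ref{main}. In the next corollary $W$ need not contain all the letters. Its first part contains Lavrov's bound~\cite{L2}.

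\begin{cor}\label{fib}
(a) Every word $W=u^\infty$ over $X$ satisfies $|u|\le F(|C(W)|-|X|+2)\le F(|C(W)|)$.

(b) If some infinite word satisfies a system of $n$ restrictions, then so does a periodic word of period at most $F(n)$.
\end{cor}

\begin{proof}
(a) Let $W$ contain $k$ letters. The case $k=1$ is trivial. For $k\ge2$ we have $|C(W)|-|X|+2=m+k^2-2k+2$, where $m=\mu(W)$. For $k=2$ use $T(2,m)=F(m+2)$. For $k\ge3$ use the inequalities $k\le F(k)$, $2F(a)\le F(a+2)$ and $F(a)F(b)\le F(a+b)$. They give
\[
 T_j(k,m)\le k\,2^jF(m-j+1)\le F(m+j+1+k),
\]
and $j+1+k\le3k/2\le k^2-2k+2$.

(b) In the infinite word, some subword longer than all the restrictions occurs twice. Repeating the part between the starts of the two occurrences gives a periodic word satisfying the system. Take such a word of least period. If that period exceeds $1$, apply Lemma~\ref{shortest} and~(a).
\end{proof}

\section{Uniformly recurrent words}

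An infinite word $W$ is \emph{uniformly recurrent} if each of its finite subwords occurs in all its sufficiently long subwords. Recall that $O_W(n)$ counts the elements of $C(W)$ of length at most $n$.

\begin{thm}\label{cogrowth}
Let $W$ be a nonperiodic uniformly recurrent word over a finite alphabet. Then $O_W(n)>\log_\ph n-7$ for infinitely many $n$. In particular, $\limsup O_W(n)/\log_\ph n\ge1$.
\end{thm}

\begin{rem}
The canonical restrictions of the infinite Fibonacci word have lengths $2,3,5,8,\dots$ (see~\cite{MM}), so that word has $O_W(n)\le\log_\ph n$ for all $n\ge1$. Thus the theorem is sharp up to the additive constant, which we have not optimized. The upper limit cannot be replaced by the lower one~\cite{KMM}.
\end{rem}

We may assume that all letters of $X$ occur in $W$. By uniform recurrence, $W$ is not eventually periodic, and any infinite word avoiding $C(W)$ has the same finite subwords as $W$. By Corollary~\ref{fib}(b), the set $C(W)$ is therefore infinite. List it as $f_1,f_2,\dots$ with lengths $2\le\ell_1\le\ell_2\le\dots$.

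\begin{df}
A \emph{$t$-word} is a word satisfying $\{f_1,\dots,f_t\}$. A position $p$ of a two-sided infinite $t$-word $Y$ is a \emph{$t$-node} if at least two different letters can be appended to the part $Y(-\infty,p]$ so that the result is a $t$-word. A \emph{$t$-gap} is an interval $(p,p']$ between consecutive $t$-nodes.
\end{df}

For $t\ge1$, the letters that can be appended to a $t$-word depend only on its last $\ell_t-1$ letters. The greatest length of a $t$-gap is essentially the entropy regulator of~\cite{MM}, which is bounded there by $2^t$.

\begin{prop}\label{gaps}
Every two-sided infinite $t$-word is partitioned into $t$-gaps of length at most $F(t+2)$.
\end{prop}

\begin{proof}
We use induction on $t$. Every position is a $0$-node. Let $t\ge1$, write $f_t=gc$ with $c\in X$, and let $Y$ be a two-sided infinite $t$-word. Call a $(t-1)$-node of $Y$ \emph{lost} if it is not a $t$-node.

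If $p$ is lost, then $g$ ends at $p$, and exactly two letters extend $g$ to a $(t-1)$-word, one of them being $c$. Let $p'$ be the next $(t-1)$-node. All letters of $Y$ in $(p,p']$ are forced, and they form a word $d_t$ that depends only on $t$. If $p'$ were lost too, then $gd_td_t\dots$ would be the only right-infinite $t$-word beginning with $g$. This is impossible, since $g$ occurs in $W$. Hence every $t$-gap is either a $(t-1)$-gap or a union of two $(t-1)$-gaps. In the latter case we call it \emph{new}; an occurrence of $e_t=gd_t$ ends at its right endpoint, and $|e_t|\ge\ell_t$. This settles $t=1$.

Let $t\ge2$, and consider a new $t$-gap, with $p$ and $p'$ as above. If one of its two parts is a $(t-2)$-gap, its length is at most $F(t+1)+F(t)$. Otherwise both parts are new $(t-1)$-gaps, so $e_{t-1}$ ends at both $p$ and $p'$. It suffices to show that then $|d_t|\le F(t)$.

Put $U=\dots d_td_td_t\dots$. Since $e_{t-1}d_t$ ends with $e_{t-1}$, every copy of $d_t$ in $U$ is preceded by $e_{t-1}$, just as the copy $Y(p,p']$ is. So $U$ is a $(t-1)$-word whose $(t-1)$-nodes are exactly the ends of the copies. In particular, $d_t$ is primitive. At such a node the only letters that can be appended are the first letter of $d_t$ and $c$.

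Let $f\in C(U)$. Then $f$ is a suffix of a word $U(-\infty,q]\,a$ in which $a$ differs from the next letter of $U$. This word either equals $\dots d_td_tc$ or ends with some $f_s$, $s<t$. In the second case $f$ is a suffix of $f_s$, because the proper suffixes of $f$ occur in $U$ and $f_s$ does not. So every element of $C(U)$ is a suffix of one of $t$ fixed words. Two of them cannot be suffixes of the same word, whence $|C(U)|\le t$. Corollary~\ref{fib}(a) now gives $|d_t|\le F(t)$.
\end{proof}

The last step is a standard count of Golod--Shafarevich type; see~\cite{Mi,Pa} for related arguments about subshifts.

\begin{proof}[Proof of Theorem~\ref{cogrowth}]
Since $O_W(\ell_t)\ge t$, it is enough to show that $\ell_t<\ph^{t+7}$ for infinitely many $t$. Suppose instead that $\inf_{s\ge s_0}\ell_s\ph^{-s}\ge\ph^7$ for some $s_0\ge1$. Choose $t\ge s_0$ such that $0.9\,\ell_t\ph^{-t}$ does not exceed this infimum. Put $D=F(t+2)\le\ph^{t+2}$. Since $(0.9\ph-1)\ph^5>5$, for all $i\ge1$ we have
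\begin{equation}\label{long}
 \ell_{t+i}-\ell_t\ge(0.9\ph^i-1)\ell_t\ge i(0.9\ph-1)\ph^{t+7}\ge5iD .
\end{equation}

Consider the directed graph $\Gamma$ whose vertices are the $t$-words of length $\ell_t-1$. Its edges are the $t$-words of length $\ell_t$, each leading from its prefix to its suffix. Walks in $\Gamma$ correspond to $t$-words. All vertices occur in $W$, so every walk extends infinitely in both directions. By Proposition~\ref{gaps}, any $D$ consecutive vertices of a walk include one of out-degree at least $2$. Let $H$ be the directed multigraph on the vertices of out-degree at least $2$ whose edges are the walks in $\Gamma$ from one such vertex to the next. It is finite and nonempty, and all its out-degrees are at least $2$.

A $t$-word $f$ of length at least $\ell_t+rD$ is a walk in $\Gamma$ with more than $rD$ edges. At least $r$ of these edges leave vertices of $H$, and the first $r$ of them determine a walk $R$ with $r$ edges in $H$. If the word read along an infinite walk in $H$ contains $f$, then this walk contains $R$. By \eqref{long}, we obtain in this way a walk $R_i$ with $r_i=5i$ edges from each $f_{t+i}$, $i\ge1$. We also obtain a walk $R_0$ with $r_0=5$ edges from a sufficiently long subword $w$ of $W$.

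Let $a_n$ be the number of walks with $n$ edges in $H$ that contain no $R_i$; thus $a_0>0$. We show by induction that $a_{n+1}\ge\frac32a_n$. Each of these walks has at least two continuations by one edge. A continuation that contains $R_i$ ends with it, and is determined by its initial part with $n+1-r_i$ edges. Hence
\[
 a_{n+1}\ge2a_n-\sum_{i:\ r_i\le n+1}a_{n+1-r_i}\ge a_n\Bigl(2-\sum_{i\ge0}(2/3)^{r_i-1}\Bigr)\ge\frac32a_n,
\]
because the last sum equals $\frac{16}{81}\bigl(1+\frac{243}{211}\bigr)<\frac12$.

By K\"onig's lemma, some infinite walk in $H$ contains no $R_i$. The word read along it avoids all of $C(W)$, so all its finite subwords occur in $W$. But it also avoids $w$, which contradicts uniform recurrence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} A.\,Ya. Belov, V.\,V. Borisenko, V.\,N. Latyshev. Monomial algebras. J. Math. Sci. 87 (1997), 3463--3575.

\bibitem{Ch} G.\,R. Chelnokov. On the number of restrictions determining a periodical sequence. Model. Anal. Inform. Sist. 14:2 (2007), 12--16 (in Russian).

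\bibitem{L1} P. Lavrov. Number of restrictions required for periodic word in the finite alphabet. \texttt{arXiv:1209.0220}.

\bibitem{BC} I.\,I. Bogdanov, G.\,R. Chelnokov. The maximal length of the period of a periodic word defined by restrictions. \texttt{arXiv:1305.0460}.

\bibitem{L2} P. Lavrov. Minimal number of restrictions defining a periodic word. \texttt{arXiv:1412.5201}.

\bibitem{MM} I. Melnikov, I. Mitrofanov. On cogrowth function of uniformly recurrent sequences. \texttt{arXiv:2001.02272}.

\bibitem{KMM} A.\,Ya. Kanel-Belov, I. Melnikov, I. Mitrofanov. On cogrowth function of algebras and its logarithmical gap. C. R. Math. 359:3 (2021), 297--303.

\bibitem{Ca} J. Cassaigne. Complexit\'e et facteurs sp\'eciaux. Bull. Belg. Math. Soc. Simon Stevin 4 (1997), 67--88.

\bibitem{Mi} J.\,S. Miller. Two notes on subshifts. Proc. Amer. Math. Soc. 140 (2012), 1617--1622.

\bibitem{Pa} R. Pavlov. On subshifts with slow forbidden word growth. \texttt{arXiv:1912.06315}.

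\end{thebibliography}
\end{document}
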